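\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Sharp volume inequalities for Ulam floating bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Slomka and Werner proved that the affine surface area governs the volume of Ulam floating bodies as the parameter tends to zero. We obtain sharp upper and lower bounds for this volume which hold for every convex body and every value of the parameter, with equality only for ellipsoids. The upper bound extends to weights and to convex floating bodies, and it exhibits their limit as an infimum. We also determine the compact families of convex bodies on which their limit formula holds uniformly, and prove a monotonicity theorem in the plane.
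\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ulam floating bodies}

Let $K\subseteq\R^n$, $n\ge2$, be a convex body of volume $|K|$, let $\phi:K\to(0,\infty)$ be continuous, and let $0<\delta<\int_K\phi$. Building on the metronoids of \cite{HS}, H.~Huang, B.~A.~Slomka and E.~Werner \cite{HSW} introduced the weighted \emph{Ulam floating body}
\[
\M_\delta(K,\phi)=\left\{\frac1\delta\int_Kxf(x)\phi(x)\dd x\,:\,0\le f\le1,\ \int_Kf(x)\phi(x)\dd x=\delta\right\}.
\]
For $\theta\in\Sph$, choose $d(\theta,\delta)$ so that the integral of $\phi$ over the cap
\[
C(\theta,\delta)=K\cap\{x:\ip x\theta\ge d(\theta,\delta)\}
\]
equals $\delta$. The weighted barycenters of these caps make up the boundary of $\M_\delta(K,\phi)$. Cutting the caps away leaves the weighted floating body \cite{W02},
\[
F_\delta(K,\phi)=\bigcap_{\theta\in\Sph}\{x:\ip x\theta\le d(\theta,\delta)\}.
\]
When $\phi\equiv1$ we write $\M_\delta(K)$ and $K_\delta$. The latter is the convex floating body of \cite{BL,SW}. The former is bounded by Dupin's surface of buoyancy \cite{Dupin}, and is known in statistics as a zonoid trimmed region \cite{KM}. Its name refers to Ulam's floating body problem, to which D.~Ryabogin \cite{Ry} has found counterexamples in all dimensions $n\ge3$.

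\subsection{Affine surface area}

Let $\mu_K$ be the surface measure on $\partial K$. The outer unit normal $N_K$ and the generalized Gaussian curvature $\kappa_K$ exist $\mu_K$-almost everywhere. We put
\[
as_\phi(K)=\int_{\partial K}\kappa_K(x)^{\frac1{n+1}}\phi(x)^{-\frac2{n+1}}\dd\mu_K(x).
\]
For $\phi\equiv1$ this is the affine surface area $as(K)$, which originates with W.~Blaschke and was extended to all convex bodies by K.~Leichtweiss \cite{Le}, E.~Lutwak \cite{Lu}, and C.~Sch\"utt and E.~Werner \cite{SW}. The main theorem of \cite{HSW}, Theorem 1.3 there, states that
\begin{equation}\label{eq:HSW}
\lim_{\delta\searrow0}\frac{|K|-|\M_\delta(K,\phi)|}{\delta^{\frac2{n+1}}}=c_n\,as_\phi(K),\qquad c_n=\frac12\,\frac{n+1}{n+3}\left(\frac{n+1}{|B_2^{n-1}|}\right)^{\frac2{n+1}}.
\end{equation}
(This is the constant computed in \cite[Proposition 3.1]{HSW}. It is misprinted in the statement of the theorem in the arXiv version.)

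Formulas of this type are known for convex floating bodies \cite{SW}, weighted floating bodies \cite{W02,BLW}, Ulam floating functions \cite{LWYZ} and weighted floating functions \cite{STTW}. Each concerns one fixed body or function and gives no information at any given $\delta>0$. Bounds that are uniform in $K$ were found by I.~B\'ar\'any and D.~G.~Larman \cite{BL}: if $|K|=1$ and $\delta$ is small, then $|K\setminus K_\delta|$ lies between dimensional multiples of $\delta(\log\frac1\delta)^{n-1}$ and $\delta^{\frac2{n+1}}$. These bounds pass to $\M_\delta(K)$ by \cite[Theorem 1.1]{HSW}, but they do not involve $as(K)$. To our knowledge, no sharp bound for $|\M_\delta(K)|$ or $|K_\delta|$ in terms of $as(K)$ was available at a fixed $\delta$.

\subsection{Main results}

We prove four theorems. The first two are sharp inequalities on the whole range of $\delta$. The third is a uniform version of \eqref{eq:HSW}, and the fourth is a refinement in the plane. None of the proofs relies on the proof of \eqref{eq:HSW} in \cite{HSW}.

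\subsubsection{\textbf{Sharp bounds for every parameter}}

For a Euclidean ball $B\subseteq\R^n$ and $0<\tau<1$, let
\[
m_n(\tau)=\frac{|\M_{\tau|B|}(B)|}{|B|},\qquad v_n(\tau)=\frac{|B_{\tau|B|}|}{|B|},
\]
and set $m_n(0)=v_n(0)=1$, $m_n(1)=0$. These functions do not depend on $B$, and $m_n$ is a decreasing homeomorphism of $[0,1]$ (see Lemma \ref{lem:ball}). We normalize the affine isoperimetric ratio as
\[
\iota(K)=\frac{|K|}{|B_2^n|}\left(\frac{as(K)}{n|K|}\right)^{\frac{n+1}2}.
\]
It equals $1$ for ellipsoids. The affine isoperimetric inequality says that $\iota(K)\le1$, and it will be a by-product of our argument.

\begin{thm}\label{thm:main}
Let $K\subseteq\R^n$ be a convex body. Then for all $0<\tau<1$,
\begin{equation}\label{eq:main}
m_n(\tau)\ \le\ \frac{|\M_{\tau|K|}(K)|}{|K|}\ \le\ m_n\big(\iota(K)\,\tau\big).
\end{equation}
For any given $\tau$, equality holds in either inequality if and only if $K$ is an ellipsoid. Moreover, both bounds are optimal for each individual $K$: if $m_n(c\tau)\le|\M_{\tau|K|}(K)|/|K|\le m_n(c'\tau)$ for all $\tau$, where $c,c'\in[0,1]$, then $c=1$ and $c'\le\iota(K)$.
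\end{thm}

Our main contribution is the upper bound. Its first order term as $\tau\searrow0$ is exactly the one in \eqref{eq:HSW}. The lower bound is of a more familiar kind. For symmetric $K$ and $\tau=\frac12$ it is the Busemann--Petty centroid inequality. Apart from the equality case, it can also be deduced from the random inequalities of G.~Paouris and P.~Pivovarov \cite{PP}. We prove it by the symmetrization method used for $L_p$ centroid bodies in \cite{LYZ,CG}.

\subsubsection{\textbf{Weights and floating bodies}}

At a fixed $\delta$, the values of the weight inside $K$ matter. We therefore define
\[
\Phi_\delta(\theta)=\max_{C(\theta,\delta)}\phi,\qquad as_{\phi,\delta}(K)=\int_{\partial K}\kappa_K(x)^{\frac1{n+1}}\,\Phi_\delta(N_K(x))^{-\frac2{n+1}}\dd\mu_K(x).
\]
This equals $as(K)$ when $\phi\equiv1$. In general it increases to $as_\phi(K)$ as $\delta\searrow0$, by \eqref{eq:osc} below.

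\begin{thm}\label{thm:weighted}
Let $K\subseteq\R^n$ be a convex body, let $\phi:K\to(0,\infty)$ be continuous, and let $0<\delta<\int_K\phi$. Put
\[
\tau_*=\frac{\delta}{|B_2^n|}\left(\frac{as_{\phi,\delta}(K)}{n|K|}\right)^{\frac{n+1}2}.
\]
Then $\tau_*<1$, and
\begin{equation}\label{eq:weighted}
|\M_\delta(K,\phi)|\le m_n(\tau_*)|K|,\qquad|F_\delta(K,\phi)|\le v_n(\tau_*)|K|.
\end{equation}
Furthermore,
\begin{equation}\label{eq:explicit}
n|K|^{\frac{n-1}n}\left(|K|^{\frac1n}-|\M_\delta(K,\phi)|^{\frac1n}\right)\ge c_n\,as_{\phi,\delta}(K)\,\delta^{\frac2{n+1}}.
\end{equation}
\end{thm}

For $\phi\equiv1$ we obtain a sharp non-asymptotic counterpart of the theorem of \cite{SW}, and a variational formula for the affine surface area.

\begin{cor}\label{cor}
Let $K\subseteq\R^n$ be a convex body. For $0<\tau<\frac12$ we have $|K_{\tau|K|}|\le v_n(\iota(K)\tau)|K|$, with equality if and only if $K$ is an ellipsoid. Moreover,
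\[
c_n\,as(K)=\inf_{0<\delta<|K|}\frac{n|K|^{\frac{n-1}n}\big(|K|^{\frac1n}-|\M_\delta(K)|^{\frac1n}\big)}{\delta^{\frac2{n+1}}}.
\]
\end{cor}

\subsubsection{\textbf{Uniform convergence}}

Next we let the body vary together with the parameter. Convergence of convex bodies refers to the Hausdorff metric.

\begin{thm}\label{thm:uniform}
Let $\phi:\R^n\to(0,\infty)$ be continuous. Suppose that the convex bodies $K_j$ converge to a convex body $K$ and that $0<\delta_j\to0$. Then, as $j\to\infty$,
\begin{equation}\label{eq:uniform}
c_n\,as_\phi(K_j)-o(1)\ \le\ \frac{|K_j|-|\M_{\delta_j}(K_j,\phi)|}{\delta_j^{\frac2{n+1}}}\ \le\ c_n\,as_\phi(K)+o(1).
\end{equation}
Consequently, \eqref{eq:HSW} holds uniformly on a compact family of convex bodies if and only if the restriction of $as_\phi$ to this family is continuous.
\end{thm}

A positive continuous function on $K$ extends to one on $\R^n$, so \eqref{eq:HSW} is the special case $K_j=K$.

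\subsubsection{\textbf{Monotonicity}}

Define $\iota_\tau(K)$ by
\[
|\M_{\tau|K|}(K)|=m_n\big(\iota_\tau(K)\,\tau\big)|K|.
\]
Then \eqref{eq:main} reads $\iota(K)\le\iota_\tau(K)\le1$, and we will see that these two bounds are the limits of $\iota_\tau(K)$ at $\tau=0$ and $\tau=1$. It is natural to ask whether the passage from one to the other is monotone. An analogous statement for the affine normal flow is due to B.~Andrews \cite{An}.

\begin{thm}\label{thm:plane}
For every convex body $K\subseteq\R^2$, the function $\tau\mapsto\iota_\tau(K)$ is non-decreasing on $(0,1)$.
\end{thm}

We have not been able to decide whether this monotonicity holds for $n\ge3$.

\subsection{Some additional notation}

We write $\sigma$ for the non-normalized Lebesgue measure on $\Sph$, $h_K$ for the support function of $K$, and $S_K$ for the image of $\mu_K$ under $N_K$. We fix
\[
\beta=\frac{n-1}{n+1},\qquad b_n=(n+1)^{-\beta}|B_2^{n-1}|^{-\frac2{n+1}},\qquad\text{so that}\quad c_n=\frac{b_n}{(1-\beta)(2-\beta)}.
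\]

Section \ref{sec:prop} treats the curvature of Ulam floating bodies and their behavior under symmetrization, which gives the lower bound in Theorem \ref{thm:main}. All the remaining statements are proved in Section \ref{sec:asa}.

\section{Properties of Ulam floating bodies}\label{sec:prop}

\subsection{Basic properties}

Fix $K$ and $\phi$, and let $0<s<\int_K\phi$. We use the notation $d(u,s)$ and $C(u,s)$ for all $u\ne0$. It is convenient to work with the dilates
\[
Z_s=s\,\M_s(K,\phi),\qquad H(u,s)=h_{Z_s}(u),
\]
which are the slices of the lift zonoid of \cite{KM}. If $0\le f\le1$, then
\[
(\ip xu-d(u,s))(\one_{C(u,s)}(x)-f(x))\ge0\quad\text{on }K.
\]
Hence, among such $f$ with $\int_Kf\phi=s$, the integral $\int_K\ip xuf\phi$ is maximized by $\one_{C(u,s)}$ and, up to null sets, by no other function. Therefore
\begin{equation}\label{eq:X}
X(u,s)=\int_{C(u,s)}x\phi(x)\dd x
\end{equation}
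is the only point of $Z_s$ with outer normal $u$, and $\nabla_uH=X$. This is \cite[Proposition 2.1]{HSW}.

\begin{lem}\label{lem:cont}
Let $\phi:\R^n\to(0,\infty)$ be continuous, let $K_j\to K$, and let $d_j$ be the function $d$ of $K_j$. Then $\M_\delta(K_j,\phi)\to\M_\delta(K,\phi)$ for $0<\delta<\int_K\phi$. If $\delta_j\to0$, then $d_j(\theta,\delta_j)\to h_K(\theta)$ for all $\theta$, and $\M_{\delta_j}(K_j,\phi)\to K$.
\end{lem}

\begin{proof}
We have $\one_{K_j}\phi\to\one_K\phi$ in $L_1$, and $r\mapsto\int_{K\cap\{\ip x\theta\ge r\}}\phi$ is strictly decreasing on $[-h_K(-\theta),h_K(\theta)]$. Also $d_j\le h_{K_j}\to h_K$. It follows that $d_j(\theta,\delta)\to d(\theta,\delta)$ and $d_j(\theta,\delta_j)\to h_K(\theta)$. The support functions now converge pointwise, by \eqref{eq:X} in the first case and by $d_j(\cdot,\delta_j)\le h_{\M_{\delta_j}(K_j,\phi)}\le h_{K_j}$ in the second. This implies Hausdorff convergence.
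\end{proof}

\subsection{Curvature of Ulam floating bodies}

For $\theta\in\Sph$, consider the section $S(\theta,s)=K\cap\{x:\ip x\theta=d(\theta,s)\}$. Its mass, barycenter and inertia operator are
\[
A=\int_{S(\theta,s)}\phi\dd x,\qquad g=\frac1A\int_{S(\theta,s)}x\phi\dd x,\qquad I=\int_{S(\theta,s)}(x-g)\otimes(x-g)\,\phi\dd x.
\]
The operator $I$ is positive definite on $\theta^\perp$, and we let $J(\theta,s)$ be its determinant there. For $\phi\equiv1$ the following formulas go back to Dupin \cite{Dupin}; see \cite{FSWZ,Za} and \cite[Section 2.1]{St} for recent accounts. The same argument applies with a weight.

\begin{prop}\label{prop:Dupin}
The functions $A,g,J$ are continuous, $d$ is $C^1$, and at unit vectors
\begin{equation}\label{eq:der}
\nabla_ud=g,\qquad\partial_sd=-\frac1A,\qquad\partial_sH=d.
\end{equation}
The body $Z_s$ is of class $C^2_+$, and $\mathrm{d}S_{Z_s}=J(\cdot,s)\dd\sigma$.
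\end{prop}

\begin{proof}
For a continuous $\xi$ on $K$, let $G_\xi(u,r)=\int_{K\cap\{\ip xu\ge r\}}\xi$. On the open set of pairs for which $\{\ip xu=r\}$ is a hyperplane meeting $\inte K$, this function is $C^1$, and
\[
\nabla G_\xi(u,r)=\frac1{\|u\|}\int_{K\cap\{\ip xu=r\}}(x,-1)\,\xi(x)\dd x.
\]
Indeed, write the nearby hyperplanes as graphs over a fixed one and use Fubini's theorem. Each of them meets $\partial K$ in a set of $(n-1)$-dimensional measure zero. Dominated convergence thus gives both the formula and the continuity of its right hand side.

The implicit function theorem, applied to $G_\phi(u,d)=s$, gives the statements on $d$. Taking $\xi=x_i\phi$ and using the chain rule, we get at unit vectors
\[
\partial_sX=g,\qquad D_uX=\int_{S(\theta,s)}x\otimes(x-g)\,\phi\dd x=I.
\]
Hence $\partial_sH=\ip g\theta=d$, and $H(\cdot,s)$ is $C^2$ with Hessian $I$. Thus $Z_s$ is $C^2_+$, and the product of its principal radii of curvature is $J$ \cite[Section 2.5]{Sch}.
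\end{proof}

Since $d(\theta,0+)=h_K(\theta)$ and $H(\theta,0+)=0$, integration of \eqref{eq:der} yields
\begin{equation}\label{eq:Taylor}
d(\theta,t)=h_K(\theta)-\int_0^t\frac{\mathrm{d}s}{A(\theta,s)},\qquad H(\theta,t)=t\,h_K(\theta)-\int_0^t\frac{t-s}{A(\theta,s)}\dd s.
\end{equation}

\subsection{Symmetrization}

We use two classical facts, see \cite[Chapter 10]{Sch}. First, some sequence of successive Steiner symmetrals of $K$ converges to a ball. Second, by a theorem of Brunn, $K$ is an ellipsoid if the midpoints of every family of parallel chords lie in a hyperplane.

\begin{prop}\label{prop:Steiner}
Let $B$ be a ball with $|B|=|K|$ and let $0<\delta<|K|$. Then $|\M_\delta(K)|\ge|\M_\delta(B)|$, and equality implies that $K$ is an ellipsoid.
\end{prop}

\begin{proof}
Take an arbitrary direction as the last coordinate axis. Write $K$ and its Steiner symmetral as
\[
K=\{(y,t):y\in P,\ |t-z(y)|\le\ell(y)\},\qquad K^*=\{(y,t):y\in P,\ |t|\le\ell(y)\}.
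\]
Call an affine function $L$ admissible if $C=K^*\cap\{t\ge L(y)\}$ has volume $\delta$. The barycenter $(y_0,t_0)$ of $C$ is the upper endpoint of the chord of $\M_\delta(K^*)$ over $y_0$, and this chord has length $2t_0$. As $\M_\delta(K^*)$ is smooth, the points $y_0$ arising in this way are exactly the interior points of its projection. The two sets
\[
C_\pm=\{(y,z(y)\pm t):(y,t)\in C\}\subseteq K
\]
have volume $\delta$ and barycenters $(y_0,z_0\pm t_0)$, where $z_0$ is the mean of $z$ over $C$. So the chord of $\M_\delta(K)$ over $y_0$ has length at least $2t_0$. Hence $|\M_\delta(K)|\ge|\M_\delta(K^*)|$. Iteration and Lemma \ref{lem:cont} prove the inequality.

Suppose that equality holds. Then $|\M_\delta(K)|=|\M_\delta(K^*)|$, and by continuity the two chords have equal length for every admissible $L$. Thus the barycenter of $C_+$ is the top point of $\M_\delta(K)$ over $y_0$. The outer normal there has a positive last coordinate, since $y_0$ is interior to the projection. By the uniqueness noted before \eqref{eq:X}, $C_+$ agrees up to a null set with $K\cap\{t\ge\widetilde L(y)\}$ for some affine $\widetilde L$. Therefore $z=\widetilde L-L$ on the open set $\{y\in\inte P:|L(y)|<\ell(y)\}$.

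These open sets cover $\inte P$. Indeed, given $y_1\in\inte P$, the concavity of $\ell$ provides an affine $L_1\ge\ell$ with $L_1(y_1)=\ell(y_1)$. The volume of $K^*\cap\{t\ge cL_1\}$ moves continuously from $|K|$ to $0$ as $c$ runs through $[-1,1]$, so $cL_1$ is admissible for some $|c|<1$. It follows that $z$ is locally affine on $\inte P$, hence affine there. Brunn's theorem finishes the proof.
\end{proof}

\section{Relation to affine surface area}\label{sec:asa}

Our central object in this section is the normalized volume radius
\[
R(s)=\left(\frac{|Z_s|}{|K|}\right)^{\frac1n}=s\left(\frac{|\M_s(K,\phi)|}{|K|}\right)^{\frac1n}.
\]
Note that $0<R(s)\le s$, and that $R(s)/s\to1$ as $s\searrow0$ by Lemma \ref{lem:cont}. We apply Minkowski's inequality twice, once against $K$ and once against $Z_s$. A suitable average of the two estimates no longer involves the unknown sections, and gives an integral inequality for $R$ which is an identity for balls. Mixed volumes of $K$ with its floating bodies already appear in Leichtweiss's definition of affine surface area \cite{Le}, and the averaging step is modeled on Lutwak's use of H\"older's inequality in \cite{Lu}.

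\subsection{Preliminary results}

We need the following known results.

\begin{fact}\label{fact}
Let $K,L\subseteq\R^n$ be convex bodies.
\begin{enumerate}
\item We have $\frac1n\int_{\Sph}h_L\dd S_K\ge|K|^{\frac{n-1}n}|L|^{\frac1n}$, with equality if and only if $K$ and $L$ are homothetic.
\item For every Borel function $G\ge0$ on $\Sph$, we have $\int_{\partial K}G(N_K)\,\kappa_K\dd\mu_K\le\int_{\Sph}G\dd\sigma$.
\item If $K$ is $C^2_+$, $0\in\inte K$, and $\kappa_K(x)/\ip x{N_K(x)}^{n+1}$ is constant on $\partial K$, then $K$ is an ellipsoid.
\end{enumerate}
\end{fact}

Part (1) is Minkowski's inequality \cite[Theorem 7.2.1]{Sch}. Part (2) follows from the area formula, because the Gauss map is injective on $\{\kappa_K>0\}$ and has approximate Jacobian $\kappa_K$; see \cite{Hug}. Part (3) is the Blaschke--Deicke theorem in the form given by C.~M.~Petty \cite{Pe}; see also \cite[Section 10.5]{Sch}.

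We begin with the ball. Let $R_B(s)=s\,m_n(s/|B|)^{1/n}$ be the function $R$ of a ball $B$ with weight $1$.

\begin{lem}\label{lem:ball}
Let $a=b_n(|B_2^n|/|B|)^{\frac2{n+1}}$. Then $R_B$ is continuous and strictly concave on $[0,|B|]$, vanishes at both endpoints, and satisfies
\begin{equation}\label{eq:ball}
R_B(t)=t-a\int_0^t(t-s)R_B(s)^{-\beta}\dd s.
\end{equation}
For $0<s<|B|$ we also have $v_n(s/|B|)=\max\{R_B'(s),0\}^n$ and
\begin{equation}\label{eq:ball2}
-(n+1)R_BR_B''=1-(R_B')^2.
\end{equation}
\end{lem}

\begin{proof}
Let $B=\rho B_2^n$ and write $d(\theta,s)=\rho r$, so that $r$ decreases from $1$ to $-1$. We have $R_B=H/\rho$. Integration over the cap and \eqref{eq:der} give
\[
R_B=\frac{\rho^n|B_2^{n-1}|}{n+1}(1-r^2)^{\frac{n+1}2},\qquad R_B'=r,\qquad R_B''=-\frac{(1-r^2)^{-\frac{n-1}2}}{\rho^n|B_2^{n-1}|}.
\]
In particular $R_B''=-aR_B^{-\beta}$ and $R_B'(0+)=1$, and all the claims follow.
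\end{proof}

The next lemma is the classical fact that ellipsoids minimize the isotropic constant.

\begin{lem}\label{lem:inertia}
For $0<s\le\delta$ we have $J(\theta,s)^{\frac1{n+1}}\ge b_n\,A(\theta,s)\,\Phi_\delta(\theta)^{-\frac2{n+1}}$.
\end{lem}

\begin{proof}
On $S(\theta,s)$ we have $\phi\le\Phi:=\Phi_\delta(\theta)$. Identify its hyperplane with $\R^{n-1}$ by a volume preserving affine map after which $g=0$ and $I$ is a multiple of the identity. Define $r$ by $A=\Phi|B_2^{n-1}|r^{n-1}$. Among densities of mass $A$ bounded by $\Phi$, the second moment is smallest for $\Phi\one_{rB_2^{n-1}}$. Hence
\[
(n-1)J^{\frac1{n-1}}=\tr I\ge\Phi\int_{rB_2^{n-1}}\|x\|^2\dd x=\frac{n-1}{n+1}Ar^2.
\]
That is, $J\ge(n+1)^{-(n-1)}|B_2^{n-1}|^{-2}\Phi^{-2}A^{n+1}$.
\end{proof}

We now come to the two applications of Minkowski's inequality. Define
\[
p(s)=\frac1{n|K|}\int_{\Sph}\frac{\mathrm{d}S_K(\theta)}{A(\theta,s)},\qquad q(s)=\frac1{n|K|R(s)^{n-1}}\int_{\Sph}\frac{J(\theta,s)}{A(\theta,s)}\dd\sigma(\theta),
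\]
and
\[
\psi_s(t)=\frac1{n|K|R(s)^{n-1}}\int_{\Sph}H(\theta,t)J(\theta,s)\dd\sigma(\theta).
\]
By Proposition \ref{prop:Dupin} and Fact \ref{fact}(1) for the pair $Z_s,Z_t$, the function $\psi_s$ is $C^2$ and concave, and
\begin{equation}\label{eq:touch}
\psi_s(t)\ge R(t)\ \text{ for all }t,\qquad\psi_s(s)=R(s),\qquad\psi_s''(s)=-q(s).
\end{equation}
In particular, $R=\inf_s\psi_s$ is concave, and hence continuous.

\begin{lem}\label{lem:two}
Let $k$ be either $p$ or $q$, and let $0<t<\int_K\phi$. Then
\begin{equation}\label{eq:R}
R(t)\le t-\int_0^t(t-s)k(s)\dd s.
\end{equation}
If $F_t=F_t(K,\phi)$ has positive volume, then also
\begin{equation}\label{eq:F}
\left(\frac{|F_t|}{|K|}\right)^{\frac1n}\le1-\int_0^tk(s)\dd s.
\end{equation}
If equality holds in \eqref{eq:R} with $k=p$, then $Z_t$ is homothetic to $K$.
\end{lem}

\begin{proof}
Let $k=p$. By \eqref{eq:Taylor} and $\int h_K\dd S_K=n|K|$, the right hand sides of \eqref{eq:R} and \eqref{eq:F} are equal to
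\[
\frac1{n|K|}\int_{\Sph}H(\theta,t)\dd S_K\qquad\text{and}\qquad\frac1{n|K|}\int_{\Sph}d(\theta,t)\dd S_K.
\]
Since $h_{F_t}\le d(\cdot,t)$, the claims follow from Fact \ref{fact}(1).

Let $k=q$. The left derivative $R'_-$ is non-increasing and tends to $1$ at $0$. It is differentiable at almost every $s$. At such a point $R$ has a second order Taylor expansion, and \eqref{eq:touch} forces $R''(s)\le-q(s)$. The increment of a non-increasing function is at most the integral of its derivative. Thus
\[
R'_-(t)\le1-\int_0^tq(s)\dd s,
\]
and one more integration gives \eqref{eq:R}. Finally, Fact \ref{fact}(1) for the pair $Z_t,F_t$ and \eqref{eq:touch} give
\[
\left(\frac{|F_t|}{|K|}\right)^{\frac1n}\le\frac1{n|K|R(t)^{n-1}}\int_{\Sph}d(\theta,t)J(\theta,t)\dd\sigma=\psi_t'(t)\le R'_-(t),
\]
which proves \eqref{eq:F}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weighted}}

Put
\[
a=b_n\frac{as_{\phi,\delta}(K)}{n|K|}.
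\]
There is nothing to prove if $a=0$, so let $a>0$. Let $B$ be a ball that corresponds to $a$ in Lemma \ref{lem:ball}. Then $\tau_*=\delta/|B|$.

Fix $0<s\le\delta$, and evaluate $A$ and $J$ at $(N_K(x),s)$. We apply, in this order, Fact \ref{fact}(2), the arithmetic-geometric mean inequality and Lemma \ref{lem:inertia}:
\begin{equation}\label{eq:key}
\begin{aligned}
\frac{np(s)+q(s)}{n+1}&\ge\frac1{n|K|}\int_{\partial K}\frac1A\left(\frac n{n+1}+\frac1{n+1}\,\frac{\kappa_KJ}{R(s)^{n-1}}\right)\mathrm{d}\mu_K\\
&\ge\frac{R(s)^{-\beta}}{n|K|}\int_{\partial K}\frac{(\kappa_KJ)^{\frac1{n+1}}}{A}\dd\mu_K\ \ge\ aR(s)^{-\beta}.
\end{aligned}
\end{equation}
Averaging the two instances of \eqref{eq:R} with weights $\frac n{n+1}$ and $\frac1{n+1}$, we obtain for $0<t\le\delta$
\begin{equation}\label{eq:Volterra}
R(t)\le t-\int_0^t(t-s)\frac{np(s)+q(s)}{n+1}\dd s\le t-a\int_0^t(t-s)R(s)^{-\beta}\dd s.
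\end{equation}
As $R(s)\le s$, it follows that
\begin{equation}\label{eq:first}
R(t)\le t-\frac{a\,t^{2-\beta}}{(1-\beta)(2-\beta)}.
\end{equation}
For $t=\delta$ this is \eqref{eq:explicit}.

Next we compare \eqref{eq:Volterra} with \eqref{eq:ball}. Let $0<a'<a$, and let $B'$ be a ball corresponding to $a'$. Since $R_{B'}(s)/s\to1$ as $s\searrow0$, \eqref{eq:ball} and \eqref{eq:first} show that $R(t)<R_{B'}(t)$ for small $t>0$. Suppose that there is a first $t\in(0,\min\{\delta,|B'|\}]$ with $R(t)=R_{B'}(t)$. Then
\[
R(t)\le t-a\int_0^t(t-s)R(s)^{-\beta}\dd s<t-a'\int_0^t(t-s)R_{B'}(s)^{-\beta}\dd s=R_{B'}(t),
\]
a contradiction. Since $R>0$ and $R_{B'}(|B'|)=0$, we conclude that $\delta<|B'|$ and that $R<R_{B'}$ on $(0,\delta]$. Letting $a'\nearrow a$ gives $\delta\le|B|$ and
\begin{equation}\label{eq:comp}
R\le R_B\quad\text{on }(0,\delta].
\end{equation}
In particular $R_B(\delta)>0$, so $\tau_*<1$. At the point $\delta$, \eqref{eq:comp} is the first inequality in \eqref{eq:weighted}.

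For the second inequality we may assume that $|F_\delta(K,\phi)|>0$. We average the two instances of \eqref{eq:F} and use \eqref{eq:key}, \eqref{eq:comp} and \eqref{eq:ball} to get
\begin{equation}\label{eq:Fchain}
\left(\frac{|F_\delta(K,\phi)|}{|K|}\right)^{\frac1n}\le1-a\int_0^\delta R^{-\beta}\dd s\le1-a\int_0^\delta R_B^{-\beta}\dd s=R_B'(\delta).
\end{equation}
Thus $R_B'(\delta)$ is positive, and by Lemma \ref{lem:ball} it equals $v_n(\tau_*)^{1/n}$.\qed

\subsection{Proof of Theorem \ref{thm:uniform}}

Write $M_j=\M_{\delta_j}(K_j,\phi)$ and $\eps_j=\delta_j^{1/(n+1)}$. By Lemma \ref{lem:cont}, $M_j\to K$.

\medskip\noindent\textbf{(i)} We start with the lower bound. Let $r_j=(|M_j|/|K_j|)^{1/n}$, so that $r_j\to1$. From $1-r_j^n\ge nr_j^{n-1}(1-r_j)$ and \eqref{eq:explicit} we get
\[
\eps_j^{-2}(|K_j|-|M_j|)\ge r_j^{n-1}c_n\,as_{\phi,\delta_j}(K_j).
\]
Let $\omega_j(\theta)$ be the oscillation of $\phi^{-2/(n+1)}$ on the cap $C(\theta,\delta_j)$ of $K_j$. These functions are uniformly bounded. For almost every $\theta$, the body $K$ has a single point with outer normal $\theta$. By Lemma \ref{lem:cont} the caps shrink to this point, so $\omega_j(\theta)\to0$. Each $x\in\partial K_j$ belongs to the cap in direction $N_{K_j}(x)$. Hence H\"older's inequality and Fact \ref{fact}(2) give
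\begin{equation}\label{eq:osc}
\begin{aligned}
0\le as_\phi(K_j)-as_{\phi,\delta_j}(K_j)&\le\int_{\partial K_j}\kappa_{K_j}^{\frac1{n+1}}\,\omega_j(N_{K_j})\dd\mu_{K_j}\\
&\le\mu_{K_j}(\partial K_j)^{\frac n{n+1}}\left(\int_{\Sph}\omega_j^{n+1}\dd\sigma\right)^{\frac1{n+1}}\longrightarrow0.
\end{aligned}
\end{equation}
The same use of H\"older's inequality shows that $as_\phi(K_j)$ is bounded, and the lower bound follows.

\medskip\noindent\textbf{(ii)} For the upper bound, consider the measures $\nu_j=\eps_j^{-2}\one_{K_j\setminus M_j}\dd x$. We first estimate them near a fixed $x_0\in\partial K$.

Choose orthonormal coordinates $(y,t)\in\R^{n-1}\times\R$ in which $x_0+te_n\in\inte K$ for small $t>0$. Let $D\subseteq\R^{n-1}$ be an open ball around the projection of $x_0$, whose closure is interior to the projection of $K$. For large $j$, the lower boundaries of $K$, $K_j$ and $M_j$ over $D$ are graphs of convex functions $f$, $f_j$ and $\tilde f_j$. We have $f_j,\tilde f_j\to f$ uniformly, and likewise for the upper boundaries. Let $W=\{(y,t):y\in D,\ |t-f(y)|<\eta\}$ with $\eta>0$ small. Then for large $j$,
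\[
(K_j\setminus M_j)\cap W=\{(y,t):y\in D,\ f_j(y)\le t<\tilde f_j(y)\}.
\]

Let $\chi\ge0$ be a non-zero smooth function with compact support in $D$. Let $\alpha_\chi$ be the minimum of $\phi(y,f(y))$ on $\supp\chi$, and let $0<\alpha<\alpha_\chi$. For a positive definite matrix $T$, consider the even probability density on $\R^{n-1}$
\[
w(z)=\frac{n+1}{2|B_2^{n-1}|\det T}\max\{1-\|T^{-1}z\|^2,0\}.
\]
A direct computation gives
\[
\int z\otimes z\,w(z)\dd z=\frac{T^2}{n+3},\qquad\int w^2=\frac{2(n+1)}{(n+3)|B_2^{n-1}|\det T}.
\]
For large $j$ and all $y\in\supp\chi$, the set
\[
E=\left\{(y+\eps_jz,t):z\in\supp w,\ 0\le t-f_j(y+\eps_jz)\le\eps_j^2w(z)/\alpha\right\}
\]
lies in $K_j$, and $\phi\ge\alpha$ on $E$. Also $\alpha|E|=\eps_j^{n+1}=\delta_j$. Using the function $\alpha\one_E/\phi$ in the definition of $M_j$, we see that the barycenter of $E$ belongs to $M_j$. This barycenter lies over $y$, and computing its height yields
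\[
\tilde f_j(y)\le\int f_j(y+\eps_jz)w(z)\dd z+\frac{\eps_j^2}{2\alpha}\int w^2.
\]
We subtract $f_j(y)$, integrate against $\chi$, and move the translation onto $\chi$:
\[
\int\chi\,\frac{\tilde f_j-f_j}{\eps_j^2}\dd y\le\int f_j(y)\int\frac{\chi(y-\eps_jz)-\chi(y)}{\eps_j^2}\,w(z)\dd z\dd y+\frac1{2\alpha}\int w^2\int\chi.
\]
As $w$ is even, the inner integral converges uniformly to $\tr(T^2\nabla^2\chi)/(2(n+3))$. Let $\mathcal H$ be the distributional Hessian of $f$, which is a locally finite measure with positive semidefinite values. Put $Q=\int\chi\dd\mathcal H=\int f\,\nabla^2\chi$. The right hand side above tends to
\[
\frac1{2(n+3)}\left(\tr(T^2Q)+\frac{2Y}{\det T}\right),\qquad\text{where }Y=\frac{n+1}{\alpha|B_2^{n-1}|}\int\chi.
\]
For a positive definite $Q'\ge Q$, choose $T=(Y\sqrt{\det Q'})^{\frac1{n+1}}(Q')^{-\frac12}$. The expression in parentheses is then at most $(n+1)(Y^2\det Q')^{\frac1{n+1}}$. Letting $Q'\to Q$ and $\alpha\to\alpha_\chi$, we obtain
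\begin{equation}\label{eq:local}
\limsup_{j\to\infty}\int_W\chi(y)\dd\nu_j(y,t)\le c_n\left(\det\int\chi\dd\mathcal H\right)^{\frac1{n+1}}\left(\frac1{\alpha_\chi}\int\chi\right)^{\frac2{n+1}}.
\end{equation}

\medskip\noindent\textbf{(iii)} We now pass to a global estimate. The sets $K_j\setminus M_j$ eventually lie in any given neighborhood of $\partial K$. By \eqref{eq:local} and the compactness of $\partial K$, the total masses of the $\nu_j$ are bounded. Pass to a subsequence along which these masses tend to their upper limit and $\nu_j$ converges weakly to a measure $\nu$, necessarily carried by $\partial K$. We must show that $\nu(\partial K)\le c_n\,as_\phi(K)$.

In a chart as above, let $\lambda$ be the projection of $\nu|_W$ to $D$. Given a compact $V\subseteq D$, apply \eqref{eq:local} to functions $\one_V\le\chi\le1$ whose supports shrink to $V$. This gives
\[
\lambda(V)\le c_n\,(\det\mathcal H(V))^{\frac1{n+1}}\,|V|^{\frac2{n+1}}\max_{y\in V}\phi(y,f(y))^{-\frac2{n+1}}.
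\]
So $\lambda$ vanishes on compact null sets and is absolutely continuous. Now divide by $|V|$ and let $V$ run through closed balls shrinking to their center $y$. For almost every $y$, the quotient $\mathcal H(V)/|V|$ tends to the Alexandrov Hessian $\nabla^2f(y)$ \cite[Sections 6.3 and 6.4]{EG}. Hence the density of $\lambda$ is at most
\[
c_n(\det\nabla^2f)^{\frac1{n+1}}\phi^{-\frac2{n+1}}=c_n\,\kappa_K^{\frac1{n+1}}\phi^{-\frac2{n+1}}\sqrt{1+\|\nabla f\|^2}.
\]
This means that $\nu\le c_n\kappa_K^{1/(n+1)}\phi^{-2/(n+1)}\mu_K$ in every chart, and thus on all of $\partial K$. The proof of \eqref{eq:uniform} is complete.

\medskip\noindent\textbf{(iv)} Finally, consider a compact family of convex bodies. For small $\delta$, the quotient in \eqref{eq:HSW} is a continuous function on the family, by Lemma \ref{lem:cont}. So uniform convergence implies the continuity of $as_\phi$. Conversely, suppose that $as_\phi$ is continuous on the family and that the convergence is not uniform. Then there are $K_j\to K$ in the family and $\delta_j\to0$ for which the middle term of \eqref{eq:uniform} keeps a positive distance from $c_n\,as_\phi(K_j)$. As $as_\phi(K_j)\to as_\phi(K)$, this contradicts \eqref{eq:uniform}.\qed

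\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}

Here $\phi\equiv1$ and $\delta=\tau|K|$, so that $\tau_*=\iota(K)\tau$. Theorem \ref{thm:weighted} gives $\iota(K)\tau<1$ for all $\tau<1$, which recovers $\iota(K)\le1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two inequalities are Proposition \ref{prop:Steiner} and Theorem \ref{thm:weighted}. By affine covariance, both are equalities for ellipsoids. Equality in the lower bound was treated in Proposition \ref{prop:Steiner}.

Suppose that equality holds in the upper bound. Since $\M_\delta(K)\subseteq\inte K$, we have $as(K)>0$. In the notation of the proof of Theorem \ref{thm:weighted}, $R(\delta)=R_B(\delta)$. By \eqref{eq:comp} and \eqref{eq:ball}, the last term of \eqref{eq:Volterra} at $t=\delta$ is at most $R_B(\delta)$. Hence both inequalities in \eqref{eq:Volterra} are equalities at $t=\delta$.

The first equality forces equality in \eqref{eq:R} for $k=p$, so $\M_\delta(K)$ is homothetic to $K$. By Proposition \ref{prop:Dupin}, $K$ is $C^2_+$. After translating $K$ we have $\M_\delta(K)=cK$ with $0<c<1$. Since $ch_K<h_K$, the origin is interior to $K$.

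The second equality forces equality throughout \eqref{eq:key} for almost every $s\le\delta$. All the integrands there are now continuous. Thus, for these $s$ and all $x\in\partial K$, we have $\kappa_KJ=R(s)^{n-1}$ and $J^{1/(n+1)}=b_nA$. This gives
\[
\frac1{A(N_K(x),s)}=b_nR(s)^{-\beta}\kappa_K(x)^{\frac1{n+1}}.
\]
Inserting it in \eqref{eq:Taylor} with $t=\delta$, we find
\[
\delta(1-c)\ip x{N_K(x)}=b_n\,\kappa_K(x)^{\frac1{n+1}}\int_0^\delta(\delta-s)R(s)^{-\beta}\dd s.
\]
By Fact \ref{fact}(3), $K$ is an ellipsoid.

It remains to prove optimality. Theorem \ref{thm:uniform} with $K_j=K$ shows that
\[
\lim_{\tau\searrow0}\tau^{-\frac2{n+1}}\left(1-\frac{|\M_{\tau|K|}(K)|}{|K|}\right)=nc_n\big(|B_2^n|\,\iota(K)\big)^{\frac2{n+1}}.
\]
Comparing with the same formula for a ball, we get $\iota_\tau(K)\to\iota(K)$ as $\tau\searrow0$. As $\tau\nearrow1$, the body $\M_{\tau|K|}(K)$ shrinks to the barycenter of $K$, so $\iota_\tau(K)\to1$. The bounds $c'\le\iota_\tau(K)\le c$ for all $\tau$ therefore force $c'\le\iota(K)$ and $c=1$.
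\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The inequality is contained in \eqref{eq:weighted}, and it is an equality for ellipsoids. Conversely, suppose that equality holds. Then $as(K)>0$ because $|K_\delta|<|K|$, and $|K_\delta|>0$ because $\iota(K)\tau<\frac12$. Equality in \eqref{eq:Fchain} gives $R=R_B$ on $(0,\delta]$, so $K$ is an ellipsoid by Theorem \ref{thm:main}.

The quotient under the infimum is at least $c_n\,as(K)$ by \eqref{eq:explicit}. Its numerator is asymptotic to $|K|-|\M_\delta(K)|$ as $\delta\searrow0$, so it tends to $c_n\,as(K)$ by Theorem \ref{thm:uniform}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

Let $n=2$ and $\phi\equiv1$. Then $A$ is the length of the cutting chord, $g$ is its midpoint, and $J=A^3/12$. Fix $s$, write $\theta=(\cos\vartheta,\sin\vartheta)$, and let a dot denote differentiation in $\vartheta$. For periodic $C^1$ functions put
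\[
\mathcal B(f_1,f_2)=\frac12\int_0^{2\pi}(f_1f_2-\dot f_1\dot f_2)\dd\vartheta.
\]
We first prove a version of Holditch's classical theorem,
\begin{equation}\label{eq:Holditch}
|K|=\mathcal B(d,d)+\frac18\int_0^{2\pi}A^2\dd\vartheta.
\end{equation}
By \eqref{eq:der}, $g=d\,\theta+\dot d\,\dot\theta$. So one endpoint of the chord is $\gamma=d\,\theta+e\,\dot\theta$, where $e=\dot d+A/2$. The curve $\gamma$ is Lipschitz. Indeed, locally one can choose a point of the cutting line in $\inte K$ that is $C^1$ in $\vartheta$, and the radial function of $K$ is locally Lipschitz in its center and direction. Moreover, $\gamma$ winds once around $\partial K$ in the positive sense, since $\gamma-g$ is a positive multiple of $\dot\theta$ and the loop $g$ is contractible in $\inte K$. Green's formula and integration by parts give
\[
2|K|=\int_0^{2\pi}\det(\gamma,\dot\gamma)=\int_0^{2\pi}\big(d^2+d\dot e-e\dot d+e^2\big)=\int_0^{2\pi}\big(d^2-\dot d^{\,2}+(e-\dot d)^2\big),
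\]
which is \eqref{eq:Holditch}.

Since $H+\ddot H=J$, we have $\mathcal B(H,H)=|K|R(s)^2>0$ and $\mathcal B(d,H)=|K|R(s)\psi_s'(s)$. By Wirtinger's inequality, $\mathcal B$ is non-positive on functions of mean zero, so it is not positive definite on any two-dimensional space. Hence $\mathcal B(d,d)\mathcal B(H,H)\le\mathcal B(d,H)^2$, that is, $\mathcal B(d,d)\le|K|\psi_s'(s)^2$. Together with \eqref{eq:touch} and \eqref{eq:Holditch}, this yields
\[
-3\psi_s(s)\psi_s''(s)=3R(s)q(s)=\frac1{8|K|}\int_0^{2\pi}A^2\dd\vartheta\ge1-\psi_s'(s)^2.
\]
This inequality and \eqref{eq:ball2} can be rewritten as
\begin{equation}\label{eq:power}
\big(\psi_s^{2/3}\big)''(s)\le-\tfrac29R(s)^{-4/3},\qquad\big(R_B^{2/3}\big)''=-\tfrac29R_B^{-4/3}\quad\text{for every disc }B.
\end{equation}

Now fix $\tau$, let $\delta=\tau|K|$, and let $B$ be a disc of area $|K|/\iota_\tau(K)>\delta$. The function $R_B^{2/3}-R^{2/3}$ vanishes at $0$ and at $\delta$. Suppose that it has a positive maximum on $[0,\delta]$, attained at $s$. By \eqref{eq:touch}, $R_B^{2/3}-\psi_s^{2/3}$ then has a local maximum at $s$. But by \eqref{eq:power}, its second derivative at $s$ is at least
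\[
\tfrac29\big(R(s)^{-4/3}-R_B(s)^{-4/3}\big)>0,
\]
a contradiction. Therefore $R\ge R_B$ on $(0,\delta)$. For $\tau'<\tau$ this says that $m_2(\iota_{\tau'}(K)\tau')\ge m_2(\iota_\tau(K)\tau')$, and so $\iota_{\tau'}(K)\le\iota_\tau(K)$.\qed

\end{document}
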